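\documentclass[twoside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,bm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{introA}{Theorem~\ref{thm:excellence}}
\newtheorem*{introB}{Theorem~\ref{thm:local}}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{discussion}[equation]{}

\newcommand{\dcat}[1]{{\rm D}(#1)}
\newcommand{\dfb}[1]{{\rm D}_{b}^{f}(#1)}
\newcommand{\lotimes}{\otimes^{\mathbf{L}}}
\newcommand{\susp}{\Sigma}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
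\DeclareMathOperator{\ca}{ca}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\gt}{gt}
\DeclareMathOperator{\hh}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\level}{level}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\thick}{thick}

\title[Strong generation and quasi-excellence]{Strong generation, formal fibers\\and quasi-excellence\\of commutative noetherian rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Aoki, the bounded derived category of a quasi-excellent ring of finite Krull dimension has a strong generator. We prove the converse: a commutative noetherian ring is quasi-excellent of finite Krull dimension as soon as all its module-finite domains have strong generators. We also determine which local rings have a strong generator. Both results rest on the fact, proved here, that generation time does not change under completion.
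\end{abstract}

\maketitle

\section{Introduction}

This paper is about what a strong generator reveals about a commutative noetherian ring $R$. Write $\dfb{R}$ for the derived category of complexes with finitely generated total homology. An object $G$ is a \emph{generator} of $\dfb{R}$ if every object can be built from $G$ by suspensions, finite sums, summands and cones. It is a \emph{strong generator} if the number of cones can be bounded independently of the object, and the least bound is its \emph{generation time}. These notions go back to Bondal and Van den Bergh \cite{BvdB} and Rouquier \cite{Rouquier}.

The generation time of $R$ itself is the global dimension, so strong generation is a weak form of regularity. It is enjoyed by many singular rings. After work of Rouquier \cite{Rouquier}, Iyengar and Takahashi \cite{IT16}, and Neeman \cite{Neeman}, Aoki \cite{Aoki} established it for every quasi-excellent ring of finite Krull dimension.

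Less is known in the opposite direction. Quasi-excellence consists of two requirements: regular loci are open, and formal fibers are geometrically regular. The first is accounted for by ordinary generators. Indeed, by \cite{IT19}, all the domains $R/\fp$ have a generator exactly when they all have open regular locus. Strong generation forces the Krull dimension to be finite; see \cite{Mifune} for the sharp bound. Dey, Lank and Takahashi \cite{DLT} related strong generation over all the $R/\fp$ to cohomology annihilators, and observed that it also holds for some rings that are not quasi-excellent. As far as we know, it has remained open whether the condition on formal fibers is needed for the conclusion of Aoki's theorem to hold over all finite algebras.

Our main result shows that it is:

\begin{introA}
A commutative noetherian ring $R$ is quasi-excellent of finite Krull dimension if and only if $\dfb{S}$ has a strong generator for every module-finite $R$-algebra $S$ that is a domain. When $R$ contains $\mathbb{Q}$, it suffices to test the domains $S=R/\fp$.
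\end{introA}

This is a categorical counterpart of Grothendieck's theorem \cite[7.9.5]{EGA} that a scheme is quasi-excellent if all integral schemes finite over it can be desingularized.

A single strong generator says less, since a regular local ring has one whatever its formal fibers are. For local rings we determine exactly what it says. Write $\codim R=\edim R-\dim R$ for the embedding codimension.

\begin{introB}
Let $R$ be a commutative noetherian local ring. Then $\dfb{R}$ has a strong generator if and only if $\codim \widehat{R}_\fP=\codim R_{\fP\cap R}$ for every prime ideal $\fP$ of $\widehat{R}$.
\end{introB}

There are several consequences.

If $\dfb{R}$ has a strong generator, then the formal fibers of $R$ are locally complete intersection, and reducedness and normality pass to the completions of its local rings; see Corollary~\ref{cor:fibers}. All quotients of a local ring have strong generators precisely when its formal fibers are regular; see Corollary~\ref{cor:quotients}.

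Proposition~\ref{prop:ca} computes the radical of the cohomology annihilator of an arbitrary local ring, and this leads to a second characterization of quasi-excellence. The behavior of such annihilators under completion was studied in \cite{BHST} for isolated singularities, and in \cite{Kimura} for Cohen--Macaulay rings. In Corollary~\ref{cor:ncr} we show that noncommutative resolutions can take the place of desingularizations in Grothendieck's theorem.

The method comes from Letz \cite{Letz}. She used the converse coghost lemma of Oppermann and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{OS} to witness the level of a complex by a nonzero morphism, and then followed that morphism along flat maps. In this way she proved that the level of a given complex can be computed over complete local rings. This does not settle the matter for generation time, because a complex over $\widehat{R}$ need not come from $R$. We push the witnessing morphism into a complex with finite length homology, which does come from $R$. It follows that completion preserves generation time; see Theorem~\ref{thm:completion}. So a strong generator for $R$ must also generate at the primes of $\widehat{R}$ that lie in the formal fibers.

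Section~\ref{sec:completion} collects what we need about level and coghost maps, and treats completion. In Section~\ref{sec:flat} we decide when the closed fiber of a flat local map generates the residue field. The criterion for strong generation is proved in Section~\ref{sec:criterion}, and quasi-excellence is the subject of Section~\ref{sec:excellence}.

\section{Generation time and completion}\label{sec:completion}

Rings are commutative and noetherian unless stated otherwise. We fix notation, following \cite{ABIM,Letz}, and state the results from the literature that are used later. Then we compare a ring with its completions.

\subsection*{Level} Let $G$ be an object of the derived category $\dcat{R}$. Set $\thick^0_R(G)=\{0\}$, and let $\thick^1_R(G)$ consist of the summands of finite sums of suspensions of $G$. For $n\geq 2$, let $\thick^n_R(G)$ consist of the summands of those $X$ that fit in an exact triangle
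\[
Y\to X\to Z\to\susp Y
\]
with $Y\in\thick_R^{n-1}(G)$ and $Z\in\thick^1_R(G)$. The union $\thick_R(G)$ of these subcategories is the smallest thick subcategory containing $G$.

\begin{definition}
The \emph{level} of $X$ with respect to $G$ is
\[
\level_R^G(X)=\inf\{n\geq 0\mid X\in\thick_R^n(G)\}\,.
\]
The \emph{generation time} of $G\in\dfb{R}$ is
\[
\gt_R(G)=\inf\{n\geq 0\mid \thick_R^{n+1}(G)=\dfb{R}\}\,.
\]
We call $G$ a \emph{generator} if $\thick_R(G)=\dfb{R}$, and a \emph{strong generator} if $\gt_R(G)$ is finite.
\end{definition}

\begin{discussion}\label{basic}
Exact functors do not increase level. If $\dfb{R}$ has a strong generator $H$, then every generator $G$ is strong, because
\[
\level_R^G(X)\leq\level_R^G(H)\cdot\level_R^H(X)\,.
\]
One has $\gt_R(R)=\gldim R$, also for noncommutative noetherian rings; see \cite{Christensen,KK}.
\end{discussion}

\begin{discussion}\label{aoki}
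Aoki's theorem \cite{Aoki} states that the bounded derived category of coherent sheaves on a separated, noetherian, quasi-excellent scheme of finite Krull dimension has a strong generator. In particular this applies to $\dfb{R}$ for a complete local ring $R$.
\end{discussion}

\subsection*{Ghost and coghost maps} A morphism $f$ is \emph{$G$-ghost} if $\Hom(\susp^iG,f)=0$ for all integers $i$, and \emph{$G$-coghost} if $\Hom(f,\susp^iG)=0$ for all $i$. An \emph{$n$-fold} ghost or coghost map is a composition of $n$ such maps. For $n\geq1$ this property is preserved by composing with arbitrary morphisms.

\begin{discussion}\label{coghost}
Let $n\geq 1$. If $\level_R^G(X)\leq n$, then every $n$-fold $G$-ghost map out of $X$ and every $n$-fold $G$-coghost map into $X$ is zero; see \cite{Kelly}.

For $G$ and $X$ in $\dfb{R}$ there is a converse, \cite[Theorem~24]{OS}: if $\level_R^G(X)>n$, then $\dfb{R}$ contains a nonzero $n$-fold $G$-coghost map $Z\to X$.
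\end{discussion}

\begin{discussion}\label{letz}
Let $G$ and $X$ be in $\dfb{R}$. The following is proved in \cite[Sections~2 and~3]{Letz}.
\begin{enumerate}
\item\label{letz:flat} If $R\to S$ is faithfully flat, then $\level_R^G(X)=\level_S^{S\otimes_RG}(S\otimes_RX)$.
\item One has $\level_R^G(X)=\sup\{\level_{R_\fm}^{G_\fm}(X_\fm)\mid\fm\in\Max(R)\}$.
\item For each prime $\fp$ the functor $\dfb{R}\to\dfb{R_\fp}$ is essentially surjective.
\end{enumerate}
The last two statements give
\begin{equation}\label{eq:localize}
\gt_{R_\fp}(G_\fp)\leq\gt_R(G)=\sup\{\gt_{R_\fm}(G_\fm)\mid\fm\in\Max(R)\}\,.
\end{equation}
\end{discussion}

\subsection*{Completion} We write $K(\bm{x})$ for the Koszul complex on a sequence $\bm{x}$. Koszul objects have been combined with ghost and coghost maps before, to bound generation time from below; see \cite{BIKO,Mifune}. We use them to move a nonzero morphism to the closed point.

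\begin{lemma}\label{lem:koszul}
Let $R$ be a local ring whose maximal ideal is generated by $x_1,\dots,x_e$, and let $f\colon Z\to X$ be a nonzero morphism in $\dfb{R}$. There are positive integers $t_1,\dots,t_e$ such that, for $K=K(x_1^{t_1},\dots,x_e^{t_e})$, the composition
\[
Z\xrightarrow{f}X\to K\otimes_RX
\]
with the canonical map is nonzero. The homology of $K\otimes_RX$ has finite length.
\end{lemma}
\begin{proof}
The $R$-module $\Hom_{\dcat{R}}(Z,X)$ is finitely generated. By Krull's intersection theorem there is a $t_1$ such that $f$ is not divisible by $x_1^{t_1}$. The exact triangle
\[
X\xrightarrow{x_1^{t_1}}X\to K(x_1^{t_1})\otimes_RX\to\susp X
\]
shows that the composition of $f$ with the second map is nonzero. Repeat the argument with this composition and $x_2$, and so on. The homology of $K\otimes_RX$ is finitely generated and is annihilated by each $x_i^{t_i}$, so it has finite length.
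\end{proof}

\begin{proposition}\label{prop:finitelength}
Let $R$ be a local ring, $G\in\dfb{R}$ and $n\geq1$. If $\thick_R^n(G)$ contains all complexes whose total homology has finite length, then it equals $\dfb{R}$.
\end{proposition}
\begin{proof}
Suppose $\level_R^G(X)>n$ for some $X\in\dfb{R}$. By \ref{coghost} there is a nonzero $n$-fold $G$-coghost map $Z\to X$ in $\dfb{R}$. Lemma~\ref{lem:koszul} produces a nonzero composition $Z\to X\to Y$, where $Y$ has finite length homology. This composition is again $n$-fold $G$-coghost. Hence $\level_R^G(Y)>n$ by \ref{coghost}, contrary to the hypothesis.
\end{proof}

\begin{theorem}\label{thm:completion}
Let $R$ be a local ring and $G\in\dfb{R}$, and set $\widehat{G}=\widehat{R}\otimes_RG$. Then
\[
\gt_R(G)=\gt_{\widehat{R}}(\widehat{G})\,.
\]
Consequently, over any ring $R$ one has
\[
\gt_R(G)=\sup\{\gt_{\widehat{R_\fm}}(\widehat{G_\fm})\mid\fm\in\Max(R)\}\,.
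\]
\end{theorem}
\begin{proof}
The inequality $\gt_R(G)\leq\gt_{\widehat{R}}(\widehat{G})$ follows from \ref{letz}\eqref{letz:flat}.

For the other one, assume $\thick_R^n(G)=\dfb{R}$. Let $Y\in\dfb{\widehat{R}}$ have finite length homology. Its restriction to $R$ lies in $\dfb{R}$, and the natural map $\widehat{R}\otimes_RY\to Y$ is a quasi-isomorphism. Therefore
\[
\level_{\widehat{R}}^{\widehat{G}}(Y)\leq\level_R^G(Y)\leq n\,.
\]
Now Proposition~\ref{prop:finitelength}, applied to $\widehat{R}$, gives $\thick^n_{\widehat{R}}(\widehat{G})=\dfb{\widehat{R}}$.

The last assertion follows from the local case and \eqref{eq:localize}.
\end{proof}

\section{Generation along flat local maps}\label{sec:flat}

By Theorem~\ref{thm:completion} we have to understand when complexes that are extended along a flat map generate the residue fields of the target. This section shows that the only obstruction is a jump in codimension.

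\begin{discussion}\label{weaklyregular}
Let $A\to Q$ be a flat local map with regular closed fiber. Then $\codim Q=\codim A$. Indeed, lift a regular system of parameters of the fiber to $y_1,\dots,y_r$ in $Q$. Then $Q/(\bm{y})$ is flat over $A$, and its closed fiber is a field; see \cite[Corollary to Theorem~22.5]{Matsumura}. So it has the same embedding dimension as $A$. Since $\bm{y}$ is part of a minimal generating set of the maximal ideal of $Q$, we get $\edim Q=\edim A+r$. Flatness gives $\dim Q=\dim A+r$.
\end{discussion}

\subsection*{Surjective maps} In this subsection $(Q,\fn,\ell)$ is a complete local ring, $J\subseteq\fn$ is an ideal, and $B=Q/J$. Following \cite{ILLP}, the map $Q\to B$ is an \emph{exceptional complete intersection} if $J$ is generated by a regular sequence that is part of a minimal generating set of $\fn$.

Iyengar, Letz, Liu and Pollitz \cite{ILLP} detect such maps by means of thick subcategories and a truncated Atiyah class. The next two lemmas are close to their results and use the same class. The numerical condition goes back to Lech \cite{Lech} and Vasconcelos \cite{Vasconcelos}. We give complete proofs of the statements we need.

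\begin{lemma}\label{lem:atiyah}
If $0\neq J\subseteq\fn^2$, then $\ell\notin\thick_B(B\lotimes_Q\ell)$.
\end{lemma}
\begin{proof}
We construct a $(B\lotimes_Q\ell)$-ghost map $\chi\colon\ell\to\susp^2\ell$ that is not nilpotent. This suffices, by \ref{coghost}.

Let $W$ be the truncation of $B\lotimes_Q\ell$ that retains the homology in degrees $0$ and $1$. These homology modules are $\ell$ and $J/\fn J$, so there is an exact triangle
\[
\susp(J/\fn J)\to W\to\ell\xrightarrow{\alpha}\susp^2(J/\fn J)
\]
in $\dcat{B}$. Choose a nonzero linear form $\lambda\colon J/\fn J\to\ell$, and set $\chi=\susp^2\lambda\circ\alpha$.

Over $Q$, the composition $\ell\to B\lotimes_Q\ell\to W$ is a section of $W\to\ell$. Hence $\alpha$ and $\chi$ restrict to zero in $\dcat{Q}$. By the adjunction
\[
\Hom_{\dcat{B}}(\susp^iB\lotimes_Q\ell,-)\cong\Hom_{\dcat{Q}}(\susp^i\ell,-)
\]
the map $\chi$ is $(B\lotimes_Q\ell)$-ghost.

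To see that it is not nilpotent, we restrict it to a hypersurface. Choose a surjection $P\to Q$ from a regular local ring $(P,\fm)$. As $J\subseteq\fn^2$, there is an $h\in\fm^2$ whose image lies in $J$ and is not annihilated by $\lambda$. Set $H=P/(h)$. Then $P\to B$ factors through $H$, and there is a natural map $H\lotimes_P\ell\to B\lotimes_Q\ell$ in $\dcat{H}$. Its source has homology in degrees $0$ and $1$ only. Truncating gives a morphism of exact triangles in $\dcat{H}$:
\[
\begin{tikzcd}[column sep=small]
\susp(hP/h\fm)\ar[r]\ar[d,"\susp\iota"]&H\lotimes_P\ell\ar[r]\ar[d]&\ell\ar[r,"\beta"]\ar[d,equal]&\susp^2(hP/h\fm)\ar[d,"\susp^2\iota"]\\
\susp(J/\fn J)\ar[r]&W\ar[r]&\ell\ar[r,"\alpha"]&\susp^2(J/\fn J)\,.
\end{tikzcd}
\]
Here $\iota$ is induced by $P\to Q$. By the choice of $h$, the map $\lambda\iota$ is an isomorphism. So over $H$ the cone of $\chi=\susp^2(\lambda\iota)\circ\beta$ is $\susp H\lotimes_P\ell$. This complex is perfect, because $P$ is regular. By the octahedral axiom the cone of each power $\chi^n$ is perfect over $H$.

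If $\chi^n$ were zero, then $\susp\ell$ would be a summand of its cone, and $H$ would be regular. This is impossible, since $0\neq h\in\fm^2$.
\end{proof}

\begin{lemma}\label{lem:surjective}
Assume that $B$ has finite projective dimension over $Q$. The following conditions are equivalent
\begin{enumerate}
\item\label{sur:thick} $\ell\in\thick_B(B\lotimes_Q\ell)$,
\item\label{sur:codim} $\codim B=\codim Q$, and
\item\label{sur:eci} $Q\to B$ is an exceptional complete intersection.
\end{enumerate}
\end{lemma}
\begin{proof}
Clearly \eqref{sur:eci} implies \eqref{sur:codim}. We prove the lemma by induction on $\edim Q$. If $J=0$, all three conditions hold. So assume $J\neq0$. Having finite projective dimension, $J$ then contains a nonzerodivisor; see \cite[Corollary~1.4.7]{BH}.

Suppose first that $J\subseteq\fn^2$. Then $\edim B=\edim Q$ and $\dim B<\dim Q$, so \eqref{sur:codim} and \eqref{sur:eci} fail. Condition \eqref{sur:thick} fails by Lemma~\ref{lem:atiyah}.

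Now suppose $J\not\subseteq\fn^2$. By prime avoidance, $J$ contains a nonzerodivisor $x\notin\fn^2$. Set $Q'=Q/(x)$, so that $\codim Q'=\codim Q$. As $x$ is a nonzerodivisor on $\fn$ and on $Q$, the object $Q'\lotimes_Q\ell$ is represented by the complex $\fn/x\fn\to Q'$ in degrees $1$ and $0$. A linear form $\fn/\fn^2\to\ell$ that sends $x$ to $1$ splits the inclusion of the kernel $xQ/x\fn\cong\ell$ of this map. Hence $Q'\lotimes_Q\ell\cong\ell\oplus\susp\ell$ in $\dcat{Q'}$, and so
\[
B\lotimes_Q\ell\cong(B\lotimes_{Q'}\ell)\oplus\susp(B\lotimes_{Q'}\ell)\,.
\]
It follows that $B$ has finite projective dimension over $Q'$. It also follows that each of \eqref{sur:thick} and \eqref{sur:codim} holds for $Q\to B$ exactly when it holds for $Q'\to B$. By induction these two conditions are equivalent, and they imply \eqref{sur:eci} for $Q'\to B$. By the choice of $x$, they then imply \eqref{sur:eci} for $Q\to B$.
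\end{proof}

\subsection*{Flat maps} The flat case reduces to the surjective one through a Cohen factorization.

\begin{proposition}\label{prop:flat}
Let $(A,\fp,k)\to(B,\fq,\ell)$ be a flat local map with closed fiber $F=B/\fp B$. The following conditions are equivalent
\begin{enumerate}
\item\label{flat:some} $\ell\in\thick_B(B\otimes_AX)$ for some $X\in\dfb{A}$,
\item\label{flat:fiber} $\ell\in\thick_B(F)$, and
\item\label{flat:codim} $\codim B=\codim A$.
\end{enumerate}
When they hold, $F$ is complete intersection.
\end{proposition}
\begin{proof}
For \eqref{flat:fiber} $\implies$ \eqref{flat:some} take $X=k$. For the converse, let $K$ be the Koszul complex over $A$ on generators of $\fp$. The homology of $K\otimes_AX$ has finite length, so $K\otimes_AX\in\thick_A(k)$. Therefore
\[
K\otimes_A\ell\in\thick_B(B\otimes_AK\otimes_AX)\subseteq\thick_B(F)\,,
\]
and $\ell$ is a summand of $K\otimes_A\ell$.

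By \ref{letz}\eqref{letz:flat}, condition \eqref{flat:fiber} is unaffected by completing $B$. The same is true of \eqref{flat:codim} and of the last assertion, so we may assume that $B$ is complete. By \cite[Theorem~1.1]{AFH} the map factors as $A\to Q\to B$, where $Q$ is a complete local ring, the first map is flat and local with regular closed fiber $Q/\fp Q$, and the second is surjective. Let $\bm{y}$ in $Q$ lift a regular system of parameters of $Q/\fp Q$. Since $Q$ and $B$ are flat over $A$, we have
\begin{equation}\label{eq:fiber}
B\lotimes_QQ/\fp Q\cong F\qquad\text{and}\qquad B\lotimes_Q\ell\cong K(\bm{y})\otimes_QF\,.
\end{equation}
In particular, $B$ has finite projective dimension over $Q$.

We claim that \eqref{flat:fiber} is equivalent to $\ell\in\thick_B(B\lotimes_Q\ell)$. One direction holds because $K(\bm{y})\otimes_QF$ lies in $\thick_B(F)$. For the other, apply $K(\bm{y})\otimes_Q-$ to \eqref{flat:fiber}, and note that $\ell$ is a summand of $K(\bm{y})\otimes_Q\ell$. As $\codim Q=\codim A$ by \ref{weaklyregular}, Lemma~\ref{lem:surjective} now gives \eqref{flat:fiber} $\iff$ \eqref{flat:codim}.

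If these conditions hold, the same lemma shows that the kernel of $Q\to B$ is generated by a regular sequence. By the first isomorphism in \eqref{eq:fiber}, the Koszul complex of this sequence on $Q/\fp Q$ is a resolution of $F$. So $F$ is the quotient of a regular local ring by a regular sequence.
\end{proof}

\section{A criterion for strong generation}\label{sec:criterion}

In this section we pass from residue fields to the whole derived category, and then combine the outcome with Theorem~\ref{thm:completion}.

\subsection*{Generators} We write $\kappa(\fq)$ for the residue field at a prime $\fq$. Versions of the following lemma are known; compare \cite{BILMP}.

\begin{lemma}\label{lem:residue}
Let $\mathcal{S}$ be a thick subcategory of $\dfb{S}$. Assume that for each prime $\fq$ of $S$ there is a $G\in\mathcal{S}$ with $\kappa(\fq)\in\thick_{S_\fq}(G_\fq)$. Then $\mathcal{S}=\dfb{S}$.
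\end{lemma}
\begin{proof}
By truncations and prime filtrations, it is enough to show that $\mathcal{S}$ contains every $S/\fq$. Suppose not, and let $\fq$ be maximal with $S/\fq\notin\mathcal{S}$.

Morphisms in $\dfb{S}$ commute with localization. Hence the objects $W_\fq$ with $W\in\mathcal{S}$ form, up to isomorphism, a triangulated subcategory of $\dfb{S_\fq}$. Their summands form a thick subcategory, so $\kappa(\fq)$ is a summand of $W_\fq$ for some $W\in\mathcal{S}$. Clearing denominators, we find morphisms
\[
S/\fq\to W\to S/\fq
\]
whose composition is multiplication by an element $g\notin\fq$. The cone of this composition is $S/(\fq+gS)$, which lies in $\mathcal{S}$ by the maximality of $\fq$. So in the Verdier quotient $\dfb{S}/\mathcal{S}$ the composition is both invertible and zero. Thus $S/\fq\in\mathcal{S}$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:extended}
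Let $R\to S$ be a flat map, and assume that $\dfb{S}$ has a generator. The following conditions are equivalent
\begin{enumerate}
\item\label{ext:gen} $S\otimes_RG$ is a generator of $\dfb{S}$ for some $G\in\dfb{R}$, and
\item\label{ext:codim} $\codim S_\fq=\codim R_{\fq\cap R}$ for every prime $\fq$ of $S$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\fq$ be a prime of $S$ and set $\fp=\fq\cap R$. If \eqref{ext:gen} holds, then $S/\fq$ lies in $\thick_S(S\otimes_RG)$. Localizing gives $\kappa(\fq)\in\thick_{S_\fq}(S_\fq\otimes_{R_\fp}G_\fp)$, and Proposition~\ref{prop:flat} yields \eqref{ext:codim}.

Assume \eqref{ext:codim}. Let $\mathcal{S}$ be the union of the subcategories $\thick_S(S\otimes_RG)$ for $G\in\dfb{R}$. The union is directed, so $\mathcal{S}$ is thick. It contains $S/\fp S$, and by Proposition~\ref{prop:flat} we have $\kappa(\fq)\in\thick_{S_\fq}((S/\fp S)_\fq)$. Hence $\mathcal{S}=\dfb{S}$ by Lemma~\ref{lem:residue}. In particular a generator of $\dfb{S}$ lies in some $\thick_S(S\otimes_RG)$, and this gives \eqref{ext:gen}.
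\end{proof}

\subsection*{Strong generators} We can now describe the local rings that have a strong generator.

\begin{theorem}\label{thm:local}
For a local ring $R$ the following conditions are equivalent
\begin{enumerate}
\item\label{local:strong} $\dfb{R}$ has a strong generator,
\item\label{local:extended} $\widehat{G}$ is a generator of $\dfb{\widehat{R}}$ for some $G\in\dfb{R}$, and
\item\label{local:codim} $\codim\widehat{R}_\fP=\codim R_{\fP\cap R}$ for every prime $\fP$ of $\widehat{R}$.
\end{enumerate}
\end{theorem}
\begin{proof}
By \ref{aoki} the category $\dfb{\widehat{R}}$ has a strong generator, so by \ref{basic} all its generators are strong. Hence \eqref{local:strong} $\iff$ \eqref{local:extended} follows from Theorem~\ref{thm:completion}. The equivalence \eqref{local:extended} $\iff$ \eqref{local:codim} is Proposition~\ref{prop:extended} for the map $R\to\widehat{R}$.
\end{proof}

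\begin{corollary}\label{cor:fibers}
Let $R$ be a ring such that $\dfb{R}$ has a strong generator, and let $\fq$ be a prime of $R$. Then the formal fibers of $R_\fq$ are locally complete intersection. If $R_\fq$ is reduced or normal, then so is its completion.
\end{corollary}
\begin{proof}
By \eqref{eq:localize} we may assume that $R=R_\fq$. The local rings of the formal fibers are the closed fibers of the maps $R_{\fP\cap R}\to\widehat{R}_\fP$. They are complete intersection by Theorem~\ref{thm:local} and Proposition~\ref{prop:flat}.

In particular they are Cohen--Macaulay, so Serre's condition $(S_i)$ passes from $R$ to $\widehat{R}$; see \cite[Theorem~23.9]{Matsumura}. Suppose $R$ satisfies $(R_i)$, and $\fP$ has height at most $i$. Then $\fP\cap R$ has height at most $i$, and so $\codim\widehat{R}_\fP=\codim R_{\fP\cap R}=0$. Thus $\widehat{R}$ satisfies $(R_i)$. Serre's criteria finish the proof.
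\end{proof}

\begin{corollary}\label{cor:quotients}
For a local ring $R$ the following conditions are equivalent
\begin{enumerate}
\item\label{quot:all} $\dfb{R/I}$ has a strong generator for every ideal $I$,
\item\label{quot:prime} $\dfb{R/\fp}$ has a strong generator for every prime $\fp$, and
\item\label{quot:fibers} the formal fibers of $R$ are regular.
\end{enumerate}
\end{corollary}
\begin{proof}
The implication \eqref{quot:all} $\implies$ \eqref{quot:prime} is trivial. Assume \eqref{quot:prime}, and let $\fP$ be a prime of $\widehat{R}$ over $\fp$. Theorem~\ref{thm:local} for $R/\fp$ gives $\codim(\widehat{R}/\fp\widehat{R})_\fP=\codim\kappa(\fp)=0$, which proves \eqref{quot:fibers}. Condition \eqref{quot:fibers} passes to $R/I$, so it implies \eqref{quot:all} by \ref{weaklyregular} and Theorem~\ref{thm:local}.
\end{proof}

\begin{example}\label{ex:nagata}
In \cite[Appendix~A1, Example~3]{Nagata} one finds a discrete valuation ring $V$ of characteristic $p$ and a module-finite extension $R=V[y]/(y^p-c)$ that is a local domain with nonreduced completion. By Lemma~\ref{lem:residue}, the sum of $R$ and its residue field is a generator of $\dfb{R}$. By Corollary~\ref{cor:fibers} there is no strong generator. On the other hand, all quotients of $V$ have strong generators, by Corollary~\ref{cor:quotients}.

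Let $T$ be the localization of $V[y]$ at the preimage of the maximal ideal of $R$. This is a regular local ring that has $R$ as a quotient, so it has a singular formal fiber. The same is true of $T[z]/(z^2)$. But all local rings of $T[z]/(z^2)$ and of its completion have codimension one, so it has a strong generator. Thus the condition in Theorem~\ref{thm:local} is weaker than regularity of the formal fibers, even for rings that are singular everywhere.
\end{example}

For a ring that is not local, \eqref{eq:localize} shows that the condition in Theorem~\ref{thm:local} is necessary at each maximal ideal. We do not claim that it is sufficient in general. It is sufficient when the singular closed points lie on a quasi-excellent closed subscheme, for instance when there are finitely many of them.

\begin{corollary}\label{cor:nonlocal}
Let $R$ be a ring of finite Krull dimension. Let $I$ be an ideal such that $R/I$ is quasi-excellent and $R_\fm$ is regular for each maximal ideal $\fm$ not containing $I$. Then $\dfb{R}$ has a strong generator if and only if $R_\fm$ satisfies condition \eqref{local:codim} of Theorem~\ref{thm:local} for each maximal ideal $\fm\supseteq I$.
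\end{corollary}
\begin{proof}
Only sufficiency needs an argument. Let $S$ be the $I$-adic completion of $R$. Since $R/I$ is quasi-excellent, so is $S$, by a theorem of Gabber; see \cite{KS}. The maximal ideals of $S$ correspond to the maximal ideals $\fm\supseteq I$ of $R$, and the completed local rings agree. In particular $\dim S$ is finite, and $\dfb{S}$ has a strong generator by \ref{aoki}.

Given a prime $\fP$ of $S$, choose such an $\fm$ and a prime $\fQ$ of $\widehat{R_\fm}$ lying over $\fP$. As $S$ has regular formal fibers, \ref{weaklyregular} and the hypothesis give
\[
\codim S_\fP=\codim(\widehat{R_\fm})_\fQ=\codim R_{\fP\cap R}\,.
\]
By Proposition~\ref{prop:extended} and \ref{basic} there is a $G\in\dfb{R}$ for which $N=\gt_S(S\otimes_RG)$ is finite. Theorem~\ref{thm:completion}, applied to $S$ and to $R_\fm$, shows that $\gt_{R_\fm}(G_\fm)\leq N$ for $\fm\supseteq I$. At the other maximal ideals we have $\gt_{R_\fm}(R_\fm)\leq\dim R$. So $G\oplus R$ is a strong generator by \eqref{eq:localize}.
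\end{proof}

\section{Quasi-excellence}\label{sec:excellence}

We first record the analogue of Theorem~\ref{thm:completion} for cohomology annihilators, and then prove the main result.

\subsection*{Cohomology annihilators} As in \cite{IT16}, let $\ca^n(R)$ be the ideal of elements that annihilate $\Ext_R^{\geq n}(M,N)$ for all finitely generated modules $M$ and $N$, and set $\ca(R)=\bigcup_n\ca^n(R)$. The image of $\ca^n(R)$ in a localization $R_\fp$ lies in $\ca^n(R_\fp)$.

\begin{discussion}\label{dlt}
If $R$ is quasi-excellent of finite Krull dimension, then the closed set defined by $\ca(R)$ is the singular locus $\Sing R$; see \cite{DLT} and \cite[Theorem~4.3]{IT16}.
\end{discussion}

\begin{proposition}\label{prop:ca}
For every local ring $R$ one has
\[
\sqrt{\ca(R)}=\bigcap_{\fP\in\Sing\widehat{R}}(\fP\cap R)\,.
\]
\end{proposition}
\begin{proof}
An element of the right-hand side has a power in $\ca(\widehat{R})$, by \ref{dlt}. That power lies in $\ca(R)$, since $\Ext_R^i(M,N)$ embeds in $\Ext^i_{\widehat{R}}(\widehat{M},\widehat{N})$.

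For the other inclusion let $c\in\ca^n(R)$, and set $e=\edim R$ and $a=(e+1)^2$. We claim that $c^a$ annihilates $\Ext^n_{\widehat{R}}(M,M)$ for each finitely generated $\widehat{R}$-module $M$. Suppose $f\colon M\to\susp^nM$ satisfies $c^af\neq0$. By Lemma~\ref{lem:koszul} there is a Koszul complex $K$ on $e$ elements such that $c^a$ does not annihilate
\[
\Hom_{\dcat{\widehat{R}}}(M,\susp^nK\otimes M)\cong\Hom_{\dcat{\widehat{R}}}(K^*\otimes M,\susp^nM)\,,
\]
where $K^*$ is the dual of $K$. A second application of the lemma gives a Koszul complex $K'$ such that $c^a$ does not annihilate $\Hom_{\dcat{\widehat{R}}}(U,\susp^nV)$, for $U=K^*\otimes M$ and $V=K'\otimes M$.

The homology of $U$ and $V$ has finite length, and sits in degrees $-e\leq i\leq0$ and $0\leq j\leq e$ respectively. Since $U\cong\widehat{R}\otimes_RU$, the last module equals $\Hom_{\dcat{R}}(U,\susp^nV)$. It has a filtration with at most $a$ factors, each a subquotient of some
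\[
\Ext_R^{n+j-i}(\hh_i(U),\hh_j(V))\,.
\]
As $n+j-i\geq n$, each factor is annihilated by $c$. This contradiction proves the claim.

Now let $\fP$ be a prime of $\widehat{R}$ with $c\notin\fP$. Take $M=\widehat{R}/\fP$ and localize. We get $\Ext^n_{\widehat{R}_\fP}(\kappa(\fP),\kappa(\fP))=0$, so $\widehat{R}_\fP$ is regular.
\end{proof}

\subsection*{The converse of Aoki's theorem} A \emph{finite domain} over $R$ is a module-finite $R$-algebra that is a domain; the structure map need not be injective.

\begin{discussion}\label{qe}
A ring $R$ is quasi-excellent if it is J-2 and its local rings have geometrically regular formal fibers. By \cite[Tag~07PC]{Stacks}, it is J-2 if and only if for each prime $\fp$ and each finite purely inseparable extension $L$ of $\kappa(\fp)$ there is a finite domain over $R$ with fraction field $L$ whose regular locus contains a nonempty open set.
\end{discussion}

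\begin{theorem}\label{thm:excellence}
For a commutative noetherian ring $R$ the following conditions are equivalent
\begin{enumerate}
\item\label{exc:qe} $R$ is quasi-excellent of finite Krull dimension,
\item\label{exc:ft} $\dfb{S}$ has a strong generator for every $R$-algebra $S$ essentially of finite type,
\item\label{exc:finite} $\dfb{S}$ has a strong generator for every finite domain $S$ over $R$, and
\item\label{exc:ca} $\ca(S)\neq0$ for every finite domain $S$ over $R$.
\end{enumerate}
If $R$ contains $\mathbb{Q}$, then in \eqref{exc:finite} and \eqref{exc:ca} it suffices to consider the domains $R/\fp$.
\end{theorem}
\begin{proof}
Condition \eqref{exc:qe} passes to algebras essentially of finite type. So it implies \eqref{exc:ft} by \ref{aoki}, and \eqref{exc:ca} by \ref{dlt}. Clearly \eqref{exc:ft} implies \eqref{exc:finite}.

For the remaining implications, we first show that a domain $S$ has the following two properties whenever $\dfb{S}$ has a strong generator or $\ca(S)\neq0$:
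\begin{itemize}
\item[(a)] $S_g$ is regular of finite Krull dimension for some $g\neq0$;
\item[(b)] for each prime $\fq$ of $S$, the generic formal fiber of $S_\fq$ is regular.
\end{itemize}

Let $G$ be a strong generator. Choose $g\neq0$ such that $\hh(G)_g$ is free over $S_g$. For a prime $\fq$ with $g\notin\fq$, the complex $G_\fq$ lies in $\thick^1_{S_\fq}(S_\fq)$. Hence \ref{basic} and \eqref{eq:localize} give
\[
\gldim S_\fq=\gt_{S_\fq}(S_\fq)\leq\gt_{S_\fq}(G_\fq)\leq\gt_S(G)\,,
\]
and this proves (a). For any prime $\fq$, Theorem~\ref{thm:local} applies to $S_\fq$. It shows that $\widehat{S_\fq}$ has codimension zero at each prime lying over $(0)$, which is (b).

If instead $0\neq g\in\ca^n(S)$, then $\gldim S_g<n$, which gives (a). Proposition~\ref{prop:ca} shows that $\widehat{S_\fq}$ is regular at each prime not containing $g$, which gives (b).

Now assume \eqref{exc:finite} or \eqref{exc:ca}. Let $\fp$ be a prime of $R$, and let $L$ be a finite purely inseparable extension of $\kappa(\fp)$. Choose a finite domain $S\subseteq L$ with fraction field $L$, taking $S=R/\fp$ when $L=\kappa(\fp)$. Only the latter case occurs if $R$ contains $\mathbb{Q}$. The domain $S$ satisfies (a) and (b).

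By (a) and \ref{qe}, the ring $R$ is J-2. For a prime $\fq\supseteq\fp$ of $R$, let $\fq_1,\dots,\fq_r$ be the primes of $S$ over $\fq$. Since $S$ is finite over $R$,
\[
\widehat{R_\fq}\otimes_RL\cong(\widehat{R_\fq}\otimes_RS)\otimes_SL\cong\prod_{i=1}^r\widehat{S_{\fq_i}}\otimes_SL\,,
\]
and this ring is regular by (b). As $L$ was arbitrary, the formal fiber of $R_\fq$ over $\fp$ is geometrically regular. So $R$ is quasi-excellent.

Finally, suppose $\dim R$ is infinite, and choose a prime $\fp$ maximal with the property that $S=R/\fp$ has infinite dimension. Take $g$ as in (a). Then $S/gS$ has finite dimension, by the choice of $\fp$. In a chain of primes of $S$, those avoiding $g$ precede those containing it. So $\dim S\leq\dim S_g+\dim S/gS+1$ is finite, a contradiction.
\end{proof}

The ring $V$ in Example~\ref{ex:nagata} shows that in positive characteristic the domains $R/\fp$ do not suffice.

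\begin{corollary}\label{cor:schemes}
A separated noetherian scheme $X$ is quasi-excellent of finite Krull dimension if and only if, for every integral scheme $Y$ finite over $X$, the bounded derived category of coherent sheaves on $Y$ has a strong generator.
\end{corollary}
\begin{proof}
One direction is \ref{aoki}. For the other, let $\Spec R$ be an affine open subscheme of $X$ and let $S$ be a finite domain over $R$. By Zariski's main theorem there is an open immersion $j\colon\Spec S\to Y$ with $Y$ finite over $X$. Replacing $Y$ by the reduced closure of the image, we may assume that $Y$ is integral.

If $C$ is a bounded complex of coherent sheaves on $\Spec S$, then $j_*C$ is the directed union of its coherent subcomplexes, and a sufficiently large one restricts to $C$. So restriction along $j$ is essentially surjective on bounded derived categories, and $\dfb{S}$ has a strong generator. By Theorem~\ref{thm:excellence}, the ring $R$ is quasi-excellent of finite Krull dimension. Finitely many such open subschemes cover $X$.
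\end{proof}

We close with a version of Grothendieck's theorem for noncommutative resolutions.

\begin{corollary}\label{cor:ncr}
Suppose that every finite domain $S$ over $R$ has a finitely generated module $M$ such that $\End_S(S\oplus M)$ has finite global dimension. Then $R$ is quasi-excellent of finite Krull dimension.
\end{corollary}
\begin{proof}
Set $\Lambda=\End_S(S\oplus M)$, and let $\varepsilon\in\Lambda$ be the projection onto $S$, so that $\varepsilon\Lambda\varepsilon=S$. The exact functor $N\mapsto\varepsilon N$ induces a functor $\dfb{\Lambda}\to\dfb{S}$. It is essentially surjective, because it sends the termwise tensor product $\Lambda\varepsilon\otimes_SC$ to $C$, for any bounded complex $C$ of finitely generated $S$-modules. By \ref{basic}, the object $\Lambda$ is a strong generator of $\dfb{\Lambda}$. Hence $\dfb{S}$ has a strong generator, and Theorem~\ref{thm:excellence} applies.
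\end{proof}

\end{document}
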